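\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Spectral convergence of LLE]{Thinking globally with few neighbors:\\ Spectral Convergence of Locally Linear Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locally linear embedding (LLE) collects local barycentric weights in a matrix $W$ and embeds the data by the bottom eigenvectors of $(I-W)^\top(I-W)$. For $n$ samples from a closed $d$-dimensional manifold and bandwidth $\eps$, Wu and Wu proved that the rescaled matrix $W-I$ converges pointwise to the Laplace--Beltrami operator with error $O(\eps+\eta/\eps)$, where $\eta^2=\log n/(n\eps^d)$. We improve the error to $O(\eps+\eta)$, so that consistency holds down to the connectivity scale, and we prove spectral convergence in the same regime. For both $I-W$ and $(I-W)^\top(I-W)$, the rescaled eigenvalues converge at rate $\eps+\eta^2$ and the eigenvectors converge uniformly at rate $\eps+\eta$. The limit of the second matrix is $P^{-1}\Delta(P\Delta\,\cdot)$, so the embedding depends on the sampling density $P$. We also treat $K$ nearest neighbors and all regularization orders strictly between $2$ and $4$.
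\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

High-dimensional data often have few degrees of freedom, and many algorithms try to recover them from the spectrum of a matrix built out of small neighborhoods. Examples are locally linear embedding (LLE) \cite{RS}, the Laplacian eigenmap \cite{BN} and the diffusion map \cite{CL}. The last two rest on the graph Laplacian, whose spectral convergence is now known in considerable detail \cite{GGHS,CG,CGL,AV,GLV,Divol}.

Much less is known about LLE. In its ``fit locally'' step, each data point is approximated by an affine combination of its neighbors, and the coefficients form a matrix $W$. In its ``think globally'' step, the data are embedded by eigenvectors of $(I-W)^\top(I-W)$. Belkin and Niyogi \cite{BN} argued heuristically that this matrix approximates the square of the Laplace--Beltrami operator $\Delta$. The first step was analyzed by Wu and Wu \cite[Theorem 3.3]{WW18}. They take $n$ samples from a $C^5$ density $P$ on a closed $d$-dimensional manifold, neighborhoods of radius $\eps$, and the regularizer $n\eps^{d+3}$. Under conditions on the local covariance matrix, they show for $f\in C^3$ that with high probability
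\begin{equation}\label{eq:WW}
\frac{2(d+2)}{\eps^2}\Big[\sum_jW_{kj}f(x_j)-f(x_k)\Big]=\Delta f(x_k)+O\Big(\eps+\frac{\eta}{\eps}\Big),\qquad \eta:=\sqrt{\frac{\log n}{n\eps^d}} .
\end{equation}
They leave spectral convergence and its rate to future work. Later papers treat a truncated variant of LLE \cite{MSWW} and manifolds with boundary \cite{WW23}, where the stochastic error is again $\eta/\eps$. Ting and Jordan \cite{TJ} study population operators and do not consider the sampling error. Lyons \cite{Lyons} determines the spectrum of the limiting differential operator on the interval and the disc, and compares it numerically with that of $W$. We know of no earlier proof that the eigenvectors computed by LLE converge. The difficulty is that $W$ need not be reversible, so the Dirichlet form arguments used for graph Laplacians do not apply. In addition, \eqref{eq:WW} gives no control of $W^\top$.

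This paper improves \eqref{eq:WW} and analyzes the second step. With the same regularizer, a $C^2$ density and no condition on the local covariance matrix, we prove the following.
\begin{enumerate}
\item The error in \eqref{eq:WW} is $O(\eps+\eta)$. Thus $n\eps^d\gg\log n$ suffices, in place of $n\eps^{d+2}\gg\log n$. The optimized rate improves from $(\log n/n)^{1/(d+4)}$ to $(\log n/n)^{1/(d+2)}$.
\item After rescaling, the low eigenvalues of $I-W$ converge to those of $-\Delta$ with error $O(\eps+\eta^2)$. For the best $\eps$ this is $O((\log n/n)^{1/(d+1)})$. The eigenvectors converge uniformly with error $O(\eps+\eta)$.
\item The same rates hold for $(I-W)^\top(I-W)$, and hence for the embedding itself. The limit is $P^{-1}\Delta(P\Delta\,\cdot)$, which equals $\Delta^2$ only for uniform sampling.
\end{enumerate}
Each statement has a counterpart for the $K$ nearest neighbors scheme of \cite{RS}. The main tool is a discrete Calder\'on--Zygmund estimate for $I-W$.

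Section \ref{sec:review} recalls the algorithm, and Section \ref{sec:main} states the theorems. Section \ref{sec:knn} compares the two neighborhood schemes, Section \ref{sec:related} describes where the ideas of the proof come from, and Section \ref{sec:disc} lists what remains open. The proofs are in Appendices \ref{app:tech}--\ref{app:spec}.

We use the following notation. For $u,u'\in\mathbb C^n$, let $\ip{u}{u'}=\frac1n\sum_ku_ku'_k$ (with no conjugation), $\|u\|_q=(\frac1n\sum_k|u_k|^q)^{1/q}$ and $\|u\|_\infty=\max_k|u_k|$. The corresponding operator norms are $\|\cdot\|_{q\to r}$, and $q'$ is the exponent conjugate to $q$. The restriction of a function to the sample is $Rf=(f(x_k))_{k=1}^n$. The norm $\|\cdot\|_{\Lip}$ includes the supremum norm, and $\omega_d$ is the volume of the unit ball of $\R^d$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the embedded manifold, the density, the regularization order, the Lebesgue exponents and the number of eigenvalues considered. They never depend on $n$, $\eps$ or the sample.

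\section{Review of the algorithm}\label{sec:review}

Let $x_1,\dots,x_n\in\R^p$ with $n\ge2$, and fix a regularizer $c>0$.
\begin{enumerate}
\item Set $\cN_k=\{j\ne k:|x_j-x_k|\le r_k\}$ and $N_k=\#\cN_k$. In the \emph{$\eps$-radius scheme}, $r_k=\eps$. In the \emph{KNN scheme}, $r_k$ is the distance from $x_k$ to its $K$-th nearest neighbor.
\item Let $G_k$ have columns $x_j-x_k$, $j\in\cN_k$. Let $(W_{kj})_{j\in\cN_k}$ be the multiple of $(G_k^\top G_k+cI)^{-1}\mathbf 1$ whose entries sum to one. Set $W_{kj}=0$ for $j\notin\cN_k$.
\item Let $u_0,u_1,\dots$ be orthonormal eigenvectors of $(I-W)^\top(I-W)$ in order of increasing eigenvalue, with $u_0$ constant. Map $x_k$ to $(u_1(k),\dots,u_\ell(k))\in\R^\ell$.
\end{enumerate}

We need a centered form of the formula for the weights in \cite[Proposition 2.1]{WW18}. Write $\avg_k$ for the average over $j\in\cN_k$.

\begin{proposition}\label{prop:weights}
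Fix $k$ with $N_k\ge1$, and put
\begin{gather*}
z_j=\frac{x_j-x_k}{\eps},\qquad m=\avg_kz_j,\qquad \Sigma=\avg_k(z_j-m)(z_j-m)^\top,\\
\gamma=\frac{c}{N_k\eps^2},\qquad \bt=(\Sigma+\gamma I)^{-1}m .
\end{gather*}
Then, for $j\in\cN_k$,
\begin{equation}\label{eq:weights}
W_{kj}=\frac{1-\bt\cdot(z_j-m)}{N_k},\qquad\text{and}\qquad \sum_jW_{kj}z_j=\gamma\bt .
\end{equation}
\end{proposition}

\begin{proof}
Let $w_j=(1-\bt\cdot(z_j-m))/N_k$. Then $\sum w_j=1$ and $\sum w_jz_j=m-\Sigma\bt=\gamma\bt$. The $j$-th entry of $\eps^{-2}(G_k^\top G_k+cI)w$ is therefore $\gamma\bt\cdot z_j+\gamma N_kw_j=\gamma(1+\bt\cdot m)$, which does not depend on $j$.
\end{proof}

The second identity explains the improvement of \eqref{eq:WW}. The local mean $m$ fluctuates by $\eta$, but it enters the first moment of the weights only after multiplication by the small factor $\gamma$.

\section{Pointwise and spectral behavior of LLE}\label{sec:main}

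\subsection{The manifold model}

\begin{Assumption}\label{ass}
$M\subset\R^p$ is a smooth, compact, connected $d$-dimensional submanifold without boundary. The points $x_1,\dots,x_n$ are i.i.d.\ with law $d\mu=P\,dV$, where $P\in C^2(M)$ is positive. The regularizer is $c=n\eps^{d+\rho}$ with a fixed order $\rho\in(2,4)$.
\end{Assumption}

This assumption is in force throughout. In the KNN scheme we define $\eps$ by $K=n\omega_d\eps^d$. To treat the two schemes together, let
\[
b=1\quad(\eps\text{-radius scheme}),\qquad b=P^{-1/d}\quad(\text{KNN scheme}),
\]
and set
\[
\tau=\frac{\eps^2}{2(d+2)},\qquad L=\frac{I-W}{\tau},\qquad \cL=-b^2\Delta .
\]
The errors are expressed through a bias $\beta$ and a fluctuation $\sigma$:
\[
\beta=\eps^{\rho-2}+\eps^{4-\rho},\qquad \sigma=(1+\eps^{\rho-3})\,\eta,\qquad \delta=\beta+\sigma .
\]
For the order $\rho=3$ recommended in \cite{WW18}, we have $\beta=2\eps$ and $\sigma=2\eta$. The hypothesis $\delta\le\delta_0$ below then says only that $\eps$ is small and that $n\eps^d$ exceeds a large constant times $\log n$. In each theorem, the conclusion includes the fact that $W$ is well defined.

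\subsection{Pointwise convergence}

\begin{theorem}\label{thm:point}
There are $\delta_0,C>0$, depending on $M,P,\rho$, such that if $\delta\le\delta_0$, then with probability at least $1-n^{-2}$,
\[
\|LRf-R\cL f\|_\infty\le C\delta\,\|f\|_{C^3}\qquad\text{for all }f\in C^3(M).
\]
\end{theorem}

The proof is in Appendix \ref{app:point} and does not use connectedness. The scale $n\eps^d\asymp\log n$ is the one at which isolated points appear in a random geometric graph \cite{Penrose}, and an isolated point has no weights. Remark \ref{rem:sharp} shows that for $\rho=3$ the term $\eta$ is optimal up to its logarithm.

\subsection{A discrete regularity estimate}

Theorem \ref{thm:point} concerns restrictions of smooth functions. To study eigenvectors we need the converse information that a vector $u$ with $Lu$ bounded is close to such a restriction. For a smooth function or tensor field on $M$, define
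\[
\|F\|_{q,\eps}=\sum_{i=0}^{2d+3}\eps^i\|F\|_{W^{i,q}(M)},\qquad \tn{v}_q=\sum_{i=0}^{2d+3}\eps^i\|v\|_{W^{i+2,q}(M)} .
\]
Let $D$ be the diagonal matrix with entries $b(x_k)^2$.

\begin{theorem}\label{thm:CZ}
Let $1<q<\infty$. There are $\delta_0,C>0$, depending on $M,P,\rho,q$, such that if $\delta\le\delta_0$, then the following holds with probability at least $1-n^{-2}$. Every $u\in\mathbb C^n$ has a decomposition, linear in $u$,
\[
u=\tau w+Rv,\qquad w\in\mathbb C^n,\quad v\in C^\infty(M),
\]
such that
\[
\|w\|_q+\tn{v}_q\le C\|(D+L)u\|_q .
\]
\end{theorem}

We call $v$ the \emph{smooth part} of $u$. The proof is in Appendix \ref{app:CZ}.

\subsection{Spectrum of the LLE matrix}

The operator $\cL$ is self-adjoint on $L^2(b^{-2}dV)$. Let $0=\lambda_0<\lambda_1\le\cdots$ be its eigenvalues. The eigenvalues of $L$ may be complex. We list them as $\lambda_{n,0},\lambda_{n,1},\dots$ by increasing modulus, with algebraic multiplicity.

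\begin{theorem}\label{thm:eig}
Fix $\ell\in\mathbb N$. There are $\delta_0,C>0$, depending on $M,P,\rho,\ell$, such that if $\delta\le\delta_0$, then with probability at least $1-n^{-2}$, for all $i\le\ell$,
\[
|\lambda_{n,i}-\lambda_i|\le C(\beta+\sigma^2).
\]
Moreover, whenever $Lu=\lambda_{n,i}u$ and $\|u\|_\infty=1$, there is a complex-valued $f$ with $\cL f=\lambda_if$ and $\|u-Rf\|_\infty\le C\delta$.
\end{theorem}

\subsection{Convergence of the embedding}

The transpose of $L$ corresponds to the adjoint $\cL^*$ of $\cL$ in $L^2(\mu)$. Consider therefore
\[
\cL^*\cL f=\frac1P\,\Delta\big(Pb^4\,\Delta f\big),
\]
the self-adjoint operator on $L^2(\mu)$ associated with the form $\int(\cL f)^2d\mu$ on $W^{2,2}(M)$. Write its eigenvalues as $s_i^2$, with $0=s_0<s_1\le\cdots$. Let $s_{n,0}\le s_{n,1}\le\cdots$ be the singular values of $L$, so that $(I-W)^\top(I-W)$ has eigenvalues $\tau^2s_{n,i}^2$. Our main result is the following.

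\begin{theorem}\label{thm:main}
Fix $\ell\in\mathbb N$. There are $\delta_0,C>0$, depending on $M,P,\rho,\ell$, such that if $\delta\le\delta_0$, then with probability at least $1-n^{-2}$,
\[
|s_{n,i}^2-s_i^2|\le C(\beta+\sigma^2)\qquad(i\le\ell).
\]
Moreover, let $u_0,\dots,u_\ell\in\R^n$ be any corresponding eigenvectors of $(I-W)^\top(I-W)$, orthonormal for $\ip{\cdot}{\cdot}$. Then there are $L^2(\mu)$-orthonormal functions $f_0,\dots,f_\ell$ with $\cL^*\cL f_i=s_i^2f_i$ and
\[
\max_{i\le\ell}\ \max_{k\le n}\ |u_i(k)-f_i(x_k)|\le C\delta .
\]
\end{theorem}

Theorems \ref{thm:eig} and \ref{thm:main} are proved in Appendix \ref{app:spec}. Neither assumes that the eigenvalues are simple. If $\delta\to0$ as $n\to\infty$, the Borel--Cantelli lemma shows that almost surely the bounds hold for all large $n$.

\section{The $\eps$-radius scheme versus the KNN scheme}\label{sec:knn}

Take $\rho=3$ and the KNN scheme. Up to constants, our bounds become
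\[
\Big(\frac Kn\Big)^{1/d}+\Big(\frac{\log n}{K}\Big)^{1/2}\ \ \text{(pointwise, eigenvectors)},\qquad
\Big(\frac Kn\Big)^{1/d}+\frac{\log n}{K}\ \ \text{(eigenvalues)}.
\]
So LLE is consistent whenever $\log n\ll K\ll n$. In the same normalization, the pointwise bound of \cite[Section 5]{WW18} is $(\log n/K)^{1/3}+(\log n/K)^{1/2}(n/K)^{1/d}$, which tends to zero only if $K$ grows like a power of $n$.

The two schemes depend on the density in different ways.

\begin{proposition}
Every eigenfunction of $\cL$ is an eigenfunction of $\cL^*\cL$ if and only if $Pb^2$ is constant. For the $\eps$-radius scheme this means that $P$ is constant. For the KNN scheme it means that $P$ is constant or $d=2$.
\end{proposition}

\begin{proof}
If $Pb^2$ is constant, then $\cL^*=\cL$. Conversely, suppose that every nonconstant eigenfunction $f$ of $\cL$ is an eigenfunction of $\cL^*\cL$. The kernel of $\cL^*\cL$ consists of the constants, so $\int f\,d\mu=0$. Thus $Pb^2$ is orthogonal in $L^2(b^{-2}dV)$ to all these $f$, and hence it is constant.
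\end{proof}

In particular, the independence of $P$ seen in \eqref{eq:WW} passes to the eigenvectors of $I-W$, but in general not to the eigenvectors that LLE outputs. To recover Laplace--Beltrami eigenfunctions from nonuniform data, one should use the former, with the $\eps$-radius scheme.

\section{Relationship with regression and numerical analysis}\label{sec:related}

\subsection{Locally linear regression}
Locally linear regression reproduces affine functions exactly for every realization of the design. For this reason its conditional bias is insensitive to the design \cite{Fan}; see \cite{CW} for manifolds. The analogy with LLE is drawn in \cite[Section 6]{WW18} and \cite{TJ}. Theorem \ref{thm:point} uses the same mechanism, in the approximate form \eqref{eq:weights}. The factor $\eps^{-1}$ in \eqref{eq:WW} arises when the empirical sums are estimated separately, before this cancellation is used.

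\subsection{Two-grid methods and eigenvalue approximation}
Theorem \ref{thm:CZ} is a discrete analogue of the $W^{2,q}$ estimate for nondivergence operators whose coefficients are close to those of the Laplacian \cite[Chapter 9]{GT}. Its proof follows the two-grid idea \cite{Hackbusch}: a relaxation removes the oscillating part of the right-hand side, and the remainder is solved for on a coarser level, which here is the manifold itself. H\"older estimates for nondivergence equations on random data clouds were obtained by other means in \cite{ABP}.

The faster rate for eigenvalues has two sources. One is the classical product of a primal and an adjoint error \cite{BO}. The other is that the consistency error is smaller on average than pointwise, a principle exploited for graph Laplacians in \cite{GLV,Divol}.

\section{Conclusions and open questions}\label{sec:disc}

On a closed manifold and with $\rho=3$, both steps of LLE are consistent as soon as the neighborhoods shrink and contain many more than $\log n$ points. The embedding is given in the limit by the eigenfunctions of a weighted bi-Laplacian.

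We do not claim that the spectral rates are optimal. In particular, the eigenvectors may converge as fast as the eigenvalues. The constants in Theorems \ref{thm:eig} and \ref{thm:main} come partly from compactness, so their growth in $\ell$ is not tracked. Finally, the proofs use that the weights are nearly uniform. This can fail for $\rho\ge4$ \cite{WW18} and near a boundary \cite{WW23}, and those cases are not covered.

\begin{thebibliography}{99}
\bibitem{AV} S. Armstrong and R. Venkatraman, Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds, arXiv:2312.08149.
\bibitem{ABP} \'A. Arroyo, P. Blanc and M. Parviainen, Krylov--Safonov theory for Pucci-type extremal inequalities on random data clouds, arXiv:2410.01642.
\bibitem{BO} I. Babu\v{s}ka and J. Osborn, Eigenvalue problems, in \emph{Handbook of Numerical Analysis II}, North-Holland, 1991.
\bibitem{Barron} A. Barron, Universal approximation bounds for superpositions of a sigmoidal function, \emph{IEEE Trans. Inform. Theory} 39 (1993).
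\bibitem{BN} M. Belkin and P. Niyogi, Laplacian eigenmaps for dimensionality reduction and data representation, \emph{Neural Comput.} 15 (2003).
\bibitem{BBL} S. Boucheron, O. Bousquet and G. Lugosi, Theory of classification: a survey of some recent advances, \emph{ESAIM Probab. Stat.} 9 (2005).
\bibitem{CG} J. Calder and N. Garc\'ia Trillos, Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs, \emph{Appl. Comput. Harmon. Anal.} 60 (2022).
\bibitem{CGL} J. Calder, N. Garc\'ia Trillos and M. Lewicka, Lipschitz regularity of graph Laplacians on random data clouds, \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{CW} M.-Y. Cheng and H.-T. Wu, Local linear regression on manifolds and its geometric interpretation, \emph{J. Amer. Statist. Assoc.} 108 (2013).
\bibitem{CL} R. Coifman and S. Lafon, Diffusion maps, \emph{Appl. Comput. Harmon. Anal.} 21 (2006).
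\bibitem{Combes} R. Combes, An extension of McDiarmid's inequality, arXiv:1511.05240.
\bibitem{Divol} V. Divol, Spectral stability of empirical metric-measure Laplacians, arXiv:2608.23150.
\bibitem{Fan} J. Fan, Design-adaptive nonparametric regression, \emph{J. Amer. Statist. Assoc.} 87 (1992).
\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein and D. Slep\v{c}ev, Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator, \emph{Found. Comput. Math.} 20 (2020).
\bibitem{GLV} N. Garc\'ia Trillos, C. Li and R. Venkatraman, Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds, arXiv:2506.00171.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{Hackbusch} W. Hackbusch, \emph{Multi-Grid Methods and Applications}, Springer, 1985.
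\bibitem{Lyons} A. Lyons, Towards spectral convergence of locally linear embedding on manifolds with boundary, arXiv:2501.09572.
\bibitem{MSWW} J. Malik, C. Shen, H.-T. Wu and N. Wu, Connecting dots: from local covariance to empirical intrinsic geometry and locally linear embedding, arXiv:1804.02811.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989.
\bibitem{Penrose} M. Penrose, \emph{Random Geometric Graphs}, Oxford Univ. Press, 2003.
\bibitem{RS} S. Roweis and L. Saul, Nonlinear dimensionality reduction by locally linear embedding, \emph{Science} 290 (2000).
\bibitem{TJ} D. Ting and M. Jordan, On nonlinear dimensionality reduction, linear smoothing and autoencoding, arXiv:1803.02432.
\bibitem{WW18} H.-T. Wu and N. Wu, Think globally, fit locally under the manifold setup: asymptotic analysis of locally linear embedding, \emph{Ann. Statist.} 46 (2018), 3805--3837; arXiv:1703.04058.
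\bibitem{WW23} H.-T. Wu and N. Wu, When locally linear embedding hits boundary, \emph{J. Mach. Learn. Res.} 24 (2023), 1--80.
\end{thebibliography}

\appendix

\section{Technical lemmas}\label{app:tech}

In all appendices $\delta$ is assumed to be sufficiently small. Put
\[
\alpha=\eps+\eta,\qquad \chi=1+\eps^{\rho-3},\qquad \kappa=\beta+\sigma^2 .
\]
We use freely that $\eps\le\beta$, $\alpha\le\chi\alpha\lesssim\delta$, $\delta^2\lesssim\kappa\le\delta$, $\chi\eps\lesssim\beta$ and $\chi\lesssim1/\eps\lesssim n$. Also
\begin{equation}\label{eq:param}
\chi\sqrt{\log n/n}=\sigma\eps^{d/2}\le\sigma^2+\eps\le\kappa .
\end{equation}
Fix $a=\frac12\min(1,\min b)$ and $\Lambda=4(1+\max b)$. Let $B(x,r)=\{y\in M:|y-x|\le r\}$, and let $\pi_x$ be the orthogonal projection onto $T_xM$. For $y=\exp_x\xi$, uniformly in $x$,
\begin{equation}\label{eq:geom}
\begin{gathered}
\pi_x(y-x)=\xi+O(|\xi|^3),\qquad (I-\pi_x)(y-x)=O(|\xi|^2),\\
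|y-x|=|\xi|+O(|\xi|^3),\qquad dV=(1+O(|\xi|^2))\,d\xi ;
\end{gathered}
\end{equation}
see \cite[Appendix B]{WW18}. In particular $\mu(B(x,r))=\omega_dP(x)r^d(1+O(r))$. We also use the classical fact that
\begin{equation}\label{eq:ell}
1-\Delta:W^{i+2,q}(M)\to W^{i,q}(M)\quad\text{is an isomorphism for } i\ge0,\ 1<q<\infty ,
\end{equation}
which follows from the interior estimates of \cite[Chapter 9]{GT}.

Let $\mu_n$ be the empirical measure. Let $\mathcal S$ be the class of intersections of a closed ball and a closed half-space in $\R^p$. It has finite VC dimension. By the relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{BBL} and Sauer's lemma, with probability at least $1-n^{-4}$,
\begin{equation}\label{eq:VC}
|\mu_n(S)-\mu(S)|\le C_p\Big(\sqrt{\frac{\mu(S)\log n}{n}}+\frac{\log n}{n}\Big)\qquad\text{for all }S\in\mathcal S .
\end{equation}
Let $\Omega\subset M^n$ be the set of samples for which \eqref{eq:VC} holds and, for each $k$, the distances $|x_j-x_k|$ not exceeding $\Lambda\eps$ are distinct. Small spheres centered on $M$ meet $M$ in null sets, so $\Pr(\Omega)\ge1-n^{-4}$. \emph{Unless a probability is mentioned, every statement below holds for every sample in $\Omega$.}

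\begin{lemma}\label{lem:count}
Let $\bar N(x)=n\omega_d\eps^dP(x)b(x)^d$.
\begin{enumerate}
\item[(a)] For $x\in M$ and $a\eps/32\le r\le1$, we have $\mu_n(B(x,r))\asymp r^d$.
\item[(b)] $r_k=\eps b(x_k)(1+O(\alpha))$ and $N_k=\bar N(x_k)(1+O(\alpha))$.
\item[(c)] $\#\{k:j\in\cN_k\}=\bar N(x_j)(1+O(\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log n/n=\eta^2\eps^d$, \eqref{eq:VC} gives $\mu_n(B(x,r))=\mu(B(x,r))(1+O(\eta))$ for $r\ge a\eps/32$. This proves (a). If also $r\le\Lambda\eps$, it shows that $B(x,r)$ contains $n\omega_dP(x)r^d(1+O(\alpha))$ sample points. Removing one point does not affect this formula, because $1/(n\eps^d)\lesssim\eta^2$. This gives (b) for the $\eps$-radius scheme.

In the KNN scheme $\bar N=K$. For a large constant $C$, the balls about $x_k$ of radii $\eps b(x_k)(1-C\alpha)$ and $\eps b(x_k)(1+C\alpha)$ contain respectively fewer and more than $K$ other points. This gives (b), with $N_k=K$.

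By (b) and the Lipschitz continuity of $b$, the points $x_k$ counted in (c) lie in $B(x_j,\eps b(x_j)(1+C\alpha))$, and they include all sample points of $B(x_j,\eps b(x_j)(1-C\alpha))$ except $x_j$. This proves (c).
\end{proof}

Let $[F](x)=\sum_{i=0}^{d+2}\eps^i\sup|\nabla^iF|$, where the suprema are over the geodesic ball of radius $\Lambda\eps$ about $x$. For $1\le q<\infty$, the rescaled embedding $W^{d+1,q}\subset L^\infty$ gives
\[
[F](x)^q\lesssim\eps^{-d}\sum_{i\le2d+3}\eps^{iq}\int_{B(x,2\Lambda\eps)}|\nabla^iF|^q\,dV .
\]
Integrating in $dV(x)$ or $d\mu_n(x)$ and using Lemma \ref{lem:count}(a), we get
\begin{equation}\label{eq:sob}
\|[F]\|_{L^q(M)}+\|R[F]\|_q\lesssim\|F\|_{q,\eps}.
\end{equation}
This is trivially true for $q=\infty$ as well. Finally, let $\cA F(x)$ be the average of $F(\exp_x\eps y)$ over the ball $\{y\in T_xM:|y|\le b(x)\}$.

\begin{lemma}\label{lem:quad}
Let $F$ be smooth and $h$ Lipschitz. In (a) and (b), $F$ need only be defined on the ball that enters $[F]$.
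\begin{enumerate}
\item[(a)] $|\int_{B(x,r)}F\,d(\mu_n-\mu)|\lesssim\eta\,\eps^d\,[F](x)$ for $x\in M$ and $r\le\Lambda\eps/2$.
\item[(b)] $|\avg_kF(x_j)-\cA F(x_k)|\lesssim\alpha\,[F](x_k)$.
\item[(c)] $|\int_MhF\,d(\mu_n-\mu)|\lesssim\alpha\,\|h\|_{\Lip}\|F\|_{1,\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We write $F$ as a superposition of indicators of half-spaces, as in \cite{Barron}. Near $x$, the manifold is a graph over $T_xM\cong\R^d$. Using a cutoff, we have $F(y)=\tilde F(\pi_x(y-x)/\eps)$ on $B(x,r)$, where $\tilde F$ is supported in the ball of radius $\Lambda$ and $\|\tilde F\|_{C^{d+2}}\lesssim[F](x)$. Its Fourier transform $\hat F$ satisfies $|\hat F(\xi)|\lesssim[F](x)(1+|\xi|)^{-d-2}$. For $|y|\le\Lambda$ and $\xi\ne0$,
\[
e^{i\xi\cdot y}=e^{-i\Lambda|\xi|}+i|\xi|\int_{-\Lambda}^{\Lambda}e^{i|\xi|t}\,\mathbf 1\{\xi\cdot y\ge|\xi|t\}\,dt .
\]
By \eqref{eq:VC}, the ball $B(x,r)$ and its intersections with half-spaces have $(\mu_n-\mu)$-measure $O(\eta\eps^d)$. Fourier inversion now bounds the left side of (a) by $C\eta\eps^d\int(1+|\xi|)|\hat F|\,d\xi\lesssim\eta\eps^d[F](x)$.

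(b) By (a), $\frac1n\sum_{j\in\cN_k}F(x_j)=\int_{B(x_k,r_k)}F\,d\mu+O(\eta\eps^d[F](x_k))$. By \eqref{eq:geom} and Lemma \ref{lem:count}(b), the integral equals $\frac1n\bar N(x_k)\cA F(x_k)+O(\alpha\eps^d[F](x_k))$. Divide by $N_k/n$.

(c) By Fubini's theorem, the integral equals
\[
\int_M\int_{B(x,\eps)}\frac{h(y)F(y)}{\operatorname{vol}B(y,\eps)}\,d(\mu_n-\mu)(y)\,dV(x).
\]
In the inner integral, $h(y)/\operatorname{vol}B(y,\eps)=(h(x)+O(\eps\|h\|_{\Lip}))/(\omega_d\eps^d)$. By (a) and Lemma \ref{lem:count}(a), the inner integral is $O(\alpha\|h\|_{\Lip}[F](x))$. Apply \eqref{eq:sob}.
\end{proof}

\section{Proof of Theorem \ref{thm:point} and an averaged error bound}\label{app:point}

Write $e(f)=LRf-R\cL f$. For fixed $k$ and $j\in\cN_k$, let $y_j=\pi_{x_k}z_j$. Put $\gamma_0(x)=c/(\bar N(x)\eps^2)\asymp\eps^{\rho-2}$ and $\nu(x)=b(x)^2/(d+2)$. For $y\in T_xM$ define
\[
\zeta_f(x,y)=\frac{2(d+2)\gamma_0}{\eps(\nu+\gamma_0)}\,\nabla f\cdot y+(d+2)\nabla^2f(y,y)-b^2\Delta f ,
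\]
with all coefficients evaluated at $x$. For $|y|\le\Lambda$ we have $|\zeta_f|\lesssim\chi\|f\|_{C^2}$.

\begin{lemma}\label{lem:weights}
For all $k$ and all $j\in\cN_k$,
\begin{equation}\label{eq:W}
W_{kj}=\frac{1+O(\delta)}{N_k},\qquad \sum_iW_{ik}=1+O(\delta),\qquad \sum_iW_{ki}\exp_{x_k}^{-1}x_i=O(\eps^2\delta).
\end{equation}
For $f\in C^3(M)$, let $J_k=|\nabla f(x_k)|+|\nabla^2f(x_k)|$, and let $J'_k$ be the supremum of $|\nabla^3f|$ over the geodesic ball of radius $\Lambda\eps$ about $x_k$. Then
\begin{gather}
e(f)_k=-\avg_k\zeta_f(x_k,y_j)+O(\kappa J_k+\eps J_k'),\label{eq:lin}\\
|e(f)_k|\lesssim\delta J_k+\eps J_k' .\label{eq:local}
\end{gather}
\end{lemma}

Theorem \ref{thm:point} is immediate from \eqref{eq:local}.

\begin{proof}
Apply Lemma \ref{lem:quad}(b) to the monomials of degree at most three in $\pi_{x_k}(\cdot-x_k)/\eps$. With \eqref{eq:geom}, this gives
\begin{equation}\label{eq:mom}
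\avg_ky_j=O(\alpha),\qquad \avg_ky_jy_j^\top=\nu I+O(\alpha),\qquad \avg_ky_j^{\otimes3}=O(\alpha).
\end{equation}
Use the notation of Proposition \ref{prop:weights}, with subscripts $1$ and $2$ on $m,\bt,\Sigma$ for the tangential and normal blocks. The normal part of $z_j$ is $O(\eps)$. Hence $m_1=O(\alpha)$, $\Sigma_{11}=\nu I+O(\alpha)$, and $m_2$, $\Sigma_{12}$ are $O(\eps)$. Also $\gamma=\gamma_0(1+O(\alpha))$, so $\eps^2/\gamma\lesssim\beta$. The equation for $\bt$ reads
\[
(\Sigma_{11}+\gamma I)\bt_1=m_1-\Sigma_{12}\bt_2,\qquad (\Sigma_{22}+\gamma I)\bt_2=m_2-\Sigma_{21}\bt_1 .
\]
Since $\Sigma_{22}\ge0$, the second equation gives $|\bt_2|\lesssim\eps(1+|\bt_1|)/\gamma$. The first then gives $|\bt_1|\lesssim\alpha+(\eps^2/\gamma)(1+|\bt_1|)$. As $\eps^2/\gamma$ is small, we conclude that
\begin{equation}\label{eq:t}
\eps|\bt_2|\lesssim\frac{\eps^2}{\gamma},\qquad \bt_1=\frac{m_1}{\nu+\gamma_0}+O\Big(\alpha^2+\frac{\eps^2}{\gamma}\Big).
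\end{equation}
Thus $\bt\cdot(z_j-m)=O(\delta)$, which is the first claim in \eqref{eq:W}. The second follows from it and Lemma \ref{lem:count}(b),(c), since $\bar N$ changes by a factor $1+O(\eps)$ between neighbors.

By \eqref{eq:weights}, \eqref{eq:mom} and \eqref{eq:t},
\begin{align*}
\frac1\eps\sum_jW_{kj}y_j&=\frac{\gamma\bt_1}{\eps}=\frac{\gamma_0\,m_1}{\eps(\nu+\gamma_0)}+O(\eps^{\rho-3}\alpha^2+\eps),\\
\sum_jW_{kj}y_jy_j^\top&=\avg_ky_jy_j^\top+O(\alpha|\bt_1|+\eps|\bt_2|).
\end{align*}
Both error terms are $O(\kappa)$. The first line is $O(\chi\alpha+\kappa)=O(\delta)$. Since $\exp_{x_k}^{-1}x_j=\eps y_j+O(\eps^3)$, this proves the third claim in \eqref{eq:W}. Taylor's formula gives
\[
f(x_j)-f(x_k)=\eps\nabla f\cdot y_j+\tfrac12\eps^2\nabla^2f(y_j,y_j)+O(\eps^3(J_k+J_k')).
\]
Multiply by $-W_{kj}/\tau$ and sum over $j$ to get \eqref{eq:lin}. Finally, \eqref{eq:mom} gives $\avg_k\zeta_f=O(\chi\alpha J_k)$, and \eqref{eq:local} follows.
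\end{proof}

By \eqref{eq:W}, the entries of $W$ are nonnegative and $O(1/(n\eps^d))$. Its row sums are $1$ and its column sums are $1+O(\delta)$. The Riesz--Thorin theorem therefore gives, for $1\le q\le r\le\infty$,
\begin{equation}\label{eq:Wnorm}
\|W\|_{q\to q}\le1+C\delta,\qquad \|W\|_{q\to r}+\|W^\top\|_{q\to r}\lesssim\eps^{-d(1/q-1/r)} .
\end{equation}

The next lemma is used only for the eigenvalue rates.

\begin{lemma}\label{lem:avg}
Fix $f\in C^3(M)$ and $h\in C(M)$, both real. With probability at least $1-3n^{-4}$,
\[
|\ip{Rh}{e(f)}|\lesssim\kappa\,\|h\|_{L^\infty}\|f\|_{C^3} .
\]
\end{lemma}

\begin{proof}
Normalize both norms to be $1$. By \eqref{eq:lin}, it suffices to bound
\[
Z=\frac1n\sum_kh(x_k)\,\bar\zeta_k,\qquad \bar\zeta_k=\avg_k\zeta_f(x_k,y_j).
\]

\emph{The mean.} By symmetry, $\mathbb E[Z\mathbf 1_\Omega]=\mathbb E[h(x_1)\bar\zeta_1\mathbf 1_\Omega]$. Let $\Omega_1\supset\Omega$ be the event that the bounds of Lemma \ref{lem:count}(b) hold for $k=1$. It is determined by $(x_1,r_1,N_1)$, and replacing $\Omega$ by $\Omega_1$ costs $O(\chi n^{-4})=O(\kappa)$.

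Condition on $(x_1,r_1,N_1)$ in $\Omega_1$. The neighbors of $x_1$ are then i.i.d.\ with law $\mu$ conditioned on $B(x_1,r_1)$, apart from the farthest one in the KNN scheme. The mean of $\zeta_f(x,\cdot)$ over the flat ball of radius $t$ is $(t^2-b^2)\Delta f(x)$. By \eqref{eq:geom},
\[
\mathbb E[\bar\zeta_1\mid x_1,r_1,N_1]=\Big(\frac{r_1^2}{\eps^2}-b(x_1)^2\Big)\Delta f(x_1)+O\Big(\chi\eps+\frac{\chi}{n\eps^d}\Big).
\]
The error term is $O(\kappa)$, and in the $\eps$-radius scheme the main term vanishes.

In the KNN scheme, let $V=\mu(B(x_1,r_1))$. On $\Omega_1$ we have $nV/K=(r_1/(\eps b))^d(1+O(\eps))=1+O(\alpha)$, so
\[
\frac{r_1^2}{\eps^2}-b^2=\frac{2b^2}{d}\Big(\frac{nV}{K}-1\Big)+O(\alpha^2+\eps).
\]
Apply the probability integral transform to the distances $|x_j-x_1|$, randomized at any atoms. On $\Omega_1$, $V$ then equals the $K$-th order statistic $V^*$ of $n-1$ uniform variables independent of $x_1$. We have $\mathbb EV^*=K/n$, $|nV^*/K-1|\le n$ and $\Pr(\Omega_1^c)\le n^{-4}$. So the linear term contributes $O(n^{-3})$. In both schemes, therefore, $\mathbb E[Z\mathbf 1_\Omega]=O(\kappa)$.

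\emph{Concentration.} Take two samples in $\Omega$ that differ in $\mathsf d$ coordinates. The terms of $Z$ with a changed index $k$ change by $O(\chi\mathsf d/n)$ in total. For an unchanged $k$, let $\mathsf d_k$ count the changed indices whose old or new position lies in $B(x_k,\Lambda\eps)$. The two neighborhoods of $x_k$ differ in at most $2\mathsf d_k$ points. This is clear for the $\eps$-radius scheme. In the KNN scheme both have $K$ points, and every unchanged point in the one with smaller radius belongs to the other. Hence $\bar\zeta_k$ changes by $O(\chi\mathsf d_k/(n\eps^d))$. By Lemma \ref{lem:count}(a), $\sum_k\mathsf d_k\lesssim\mathsf d\,n\eps^d$.

Thus $Z$ is $(C\chi/n)$-Lipschitz on $\Omega$ for the Hamming distance. As in \cite{Combes}, extend it to a function $\tilde Z$ on $M^n$ with the same Lipschitz constant. Then $|\tilde Z|\lesssim\chi$, so $\mathbb E\tilde Z=O(\kappa)$. McDiarmid's inequality \cite{McD} gives
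\[
\Pr(|\tilde Z-\mathbb E\tilde Z|>t)\le2\exp\big(-2nt^2/(C\chi)^2\big).
\]
Take $t=C\chi\sqrt{2\log n/n}$ and use \eqref{eq:param}.
\end{proof}

\begin{remark}\label{rem:sharp}
Take the $\eps$-radius scheme with $\rho=3$, $n\eps^{d+2}\to0$ and $n\eps^d/(\log n)^2\to\infty$. Then $\kappa=o((n\eps^d)^{-1/2})$. Given $x_1$ and $N_1$, the main term in \eqref{eq:lin} for $k=1$ is an average of $N_1$ bounded i.i.d.\ variables with mean $O(\eps)$. Their variance has a positive limit if $\nabla^2f(x_1)\ne0$. By the central limit theorem, $e(f)_1$ is then of exact order $(n\eps^d)^{-1/2}$ in probability.
\end{remark}

\section{Proof of Theorem \ref{thm:CZ}}\label{app:CZ}

We construct an approximate inverse of $D+L$. It depends on a large constant $A\ge1$ and a small constant $\theta\in(0,1)$. They are chosen at the end in this order, and then $\delta_0$ is chosen in terms of both. Implied constants do not depend on $A$ or $\theta$, and $C_A$ denotes a constant that may depend on $A$. It suffices to treat real vectors.

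\emph{Step 1: relaxation.} By \eqref{eq:Wnorm}, we may assume that $\|W\|_{s\to s}\le1+\theta/2$ for all $s\in[1,\infty]$. By the Neumann series, $S=\theta((1+\theta)I-W)^{-1}$ exists and
\begin{equation}\label{eq:S}
\|S\|_{s\to s}\le2,\qquad (I-W)S=\theta(I-S).
\end{equation}
Let $g\in\R^n$ and $\tilde g=Sg$. Expanding the square and using the row and column sums of $W$, we get for $\delta\le\theta$
\begin{equation}\label{eq:energy}
\mathcal E:=\frac1n\sum_{k,j}W_{kj}(\tilde g_k-\tilde g_j)^2\le2\ip{\tilde g}{(I-W)\tilde g}+C\delta\|\tilde g\|_2^2\lesssim\theta\|g\|_2^2 .
\end{equation}

\emph{Step 2: extension.} Let $r=A\eps\le1$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $g\in\R^n$ define a smooth function on $M$ by
\[
Eg(x)=\frac{\sum_j\psi(|x-x_j|/r)\,g_j}{\sum_j\psi(|x-x_j|/r)} .
\]
By Lemma \ref{lem:count}(a), the denominator is of order $nr^d$ and its $i$-th derivatives are $O(nr^{d-i})$. Hence $|\nabla^iEg(x)|\lesssim r^{-i}(nr^d)^{-1}\sum_{|x_j-x|\le r}|g_j|$. Jensen's inequality gives
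\begin{equation}\label{eq:E}
\|Eg\|_{W^{i,s}}\lesssim r^{-i}\|g\|_s,\qquad \|REg\|_s\lesssim\|g\|_s\qquad(1\le s\le\infty,\ i\le2d+4).
\end{equation}

\emph{Step 3: the extension nearly reproduces $\tilde g$.} We claim that
\begin{equation}\label{eq:poinc}
\|\tilde g-RE\tilde g\|_2^2\le C_A\,\mathcal E .
\end{equation}
Take the Voronoi cells of a maximal $(a\eps/8)$-separated subset of $M$, for the geodesic distance. Each cell lies between the geodesic balls of radii $a\eps/16$ and $a\eps/8$ about its center, so it contains $\asymp n\eps^d$ sample points. For cells $V,V'$, let $\varrho(V,V')^2$ be the mean of $(\tilde g_k-\tilde g_j)^2$ over $x_k\in V$ and $x_j\in V'$. By Minkowski's inequality, $\varrho$ satisfies the triangle inequality.

Write $V\sim V'$ if the centers are within geodesic distance $a\eps/2$; this includes $V=V'$. Distinct points of such cells are within distance $a\eps$, so $W_{kj}\gtrsim1/(n\eps^d)$ for them. Therefore
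\[
\eps^d\sum_{V\sim V'}\varrho(V,V')^2\lesssim\mathcal E .
\]
On the other hand, Jensen's inequality gives
\[
\|\tilde g-RE\tilde g\|_2^2\lesssim\frac{1}{n^2r^d}\sum_{|x_k-x_j|\le r}(\tilde g_k-\tilde g_j)^2\lesssim\eps^d\sum_{\operatorname{dist}(V,V')\le r}\varrho(V,V')^2 .
\]
Following a minimizing geodesic in steps of length at most $a\eps/4$, we join each pair in the last sum by a chain $V\sim\dots\sim V'$ of length $O(A)$. By volume counting, each link occurs at most $C_A$ times among these chains. The triangle and Cauchy--Schwarz inequalities now give \eqref{eq:poinc}.

By \eqref{eq:energy} and \eqref{eq:poinc}, $\|(I-RE)S\|_{2\to2}\le C_A\theta^{1/2}$. By \eqref{eq:S} and \eqref{eq:E}, the $1\to1$ and $\infty\to\infty$ norms of this matrix are $O(1)$. Interpolation gives
\begin{equation}\label{eq:approx}
\|(I-RE)S\|_{q\to q}\le C_A\,\theta^{\min(1/q,1/q')} .
\end{equation}

\emph{Step 4: the approximate inverse.} For $g\in\R^n$ put
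\[
w=\theta^{-1}Sg,\qquad v=(1-\Delta)^{-1}ED^{-1}Sg,\qquad \Phi g=\tau w+Rv .
\]
By \eqref{eq:ell} and \eqref{eq:E}, $\|v\|_{W^{i+2,q}}\lesssim(A\eps)^{-i}\|g\|_q$ for $i\le2d+4$. Hence
\begin{equation}\label{eq:wv}
\|w\|_q\le2\theta^{-1}\|g\|_q,\qquad \tn{v}_q\lesssim\|g\|_q,\qquad \eps\|\nabla^3v\|_{q,\eps}\lesssim A^{-1}\|g\|_q .
\end{equation}
So \eqref{eq:local} and \eqref{eq:sob} give $\|e(v)\|_q\lesssim(\delta+A^{-1})\|g\|_q$.

By \eqref{eq:S}, $\tau Lw=g-Sg$. Also $DRv+R\cL v=DR(1-\Delta)v=DRED^{-1}Sg$. Therefore
\[
(D+L)\Phi g-g=(RE-I)Sg+(DRED^{-1}-RE)Sg+\tau Dw+e(v).
\]
Since $b$ is Lipschitz and positive, the second term is bounded entrywise by $Cr\,RE|Sg|$. Altogether,
\[
\|(D+L)\Phi-I\|_{q\to q}\le C_A\theta^{\min(1/q,1/q')}+C\big(A\eps+\eps^2/\theta+\delta+A^{-1}\big).
\]
Choose $A$, then $\theta$, then $\delta_0$, so that the right side is at most $\frac12$. Then $(D+L)\Phi$ is invertible, and so is the square matrix $D+L$. Any $u$ equals $\Phi g$ with $g=((D+L)\Phi)^{-1}(D+L)u$, and $\|g\|_q\le2\|(D+L)u\|_q$. The theorem follows from \eqref{eq:wv}. \qed

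\medskip
From now on $T=(D+L)^{-1}$. Only finitely many exponents will be used, so one $\delta_0$ serves for all of them.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] Let $1<q<\infty$, $q\le r\le\infty$ and $\frac1q-\frac1r\le\frac1{2d}$. Then $\|Tg\|_r\le\tau\|g\|_r+C\|g\|_q$. If $r<\infty$, the same bound holds for $T^\top$.
\item[(b)] Let $v$ be the smooth part of $u$ for $q=2d$. Then $\|u-Rv\|_\infty\lesssim\eps(\|u\|_\infty+\|Lu\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity $\tau(D+L)T=\tau I$ can be written as
\[
T=\tau(I+\tau D)^{-1}+(I+\tau D)^{-1}WT .
\]
Write $Tg=\tau w+Rv$ as in Theorem \ref{thm:CZ}. By \eqref{eq:Wnorm}, $\tau\|Ww\|_r\lesssim\eps^{3/2}\|g\|_q$. By \eqref{eq:sob} and the embeddings $W^{i+2,q}\subset W^{i,r}$, we have $\|WRv\|_r\lesssim\|v\|_{r,\eps}\lesssim\tn{v}_q\lesssim\|g\|_q$. Thus $\|WT\|_{q\to r}\lesssim1$, which proves the claim for $T$. If $r<\infty$, the same argument gives $\|WT\|_{r'\to q'}\lesssim1$. Transposing the displayed identity then proves the claim for $T^\top$.

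(b) We have $u-Rv=\tau Lu+\tau Ww+(W-I)Rv$. Use \eqref{eq:Wnorm} for the second term and the embedding $W^{2,2d}\subset C^1$ for the third.
\end{proof}

\section{Analysis of the transposed matrix}\label{app:adj}

The column sums of $W$ are only known to be $1+O(\delta)$, and $L^\top$ divides this error by $\tau$. We therefore have no pointwise consistency for $L^\top$. The next two lemmas replace it.

\begin{lemma}\label{lem:weak}
Let $u=\tau w+Rv$ be the decomposition of Theorem \ref{thm:CZ}, and let $h$ be Lipschitz. Then
\[
\Big|\ip{Rh}{u}-\int hv\,d\mu\Big|+\Big|\ip{Rh}{Lu}-\int h\,\cL v\,d\mu\Big|\lesssim\delta\,\|h\|_{\Lip}\|(D+L)u\|_q .
\]
If $q=2$ and $u'$ has smooth part $v'$, then
\[
\Big|\ip{u}{u'}-\int vv'\,d\mu\Big|\lesssim\delta\,\|(D+L)u\|_2\|(D+L)u'\|_2 .
\]
\end{lemma}

\begin{proof}
Normalize the norms on the right to be $1$. The bounds for $\ip{Rh}{u}$ and $\ip{u}{u'}$ follow from Lemma \ref{lem:quad}(c) with $F=v$ and $F=vv'$. Indeed, $\|vv'\|_{1,\eps}\lesssim\|v\|_{2,\eps}\|v'\|_{2,\eps}$, and the terms containing $\tau w$ or $\tau w'$ are $O(\tau)$ by \eqref{eq:sob}.

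Next consider $\ip{Rh}{Lu}$. By \eqref{eq:W}, $\|(I-W^\top)Rh\|_\infty\lesssim\delta$. Hence $\ip{Rh}{\tau Lw}=\ip{(I-W^\top)Rh}{w}=O(\delta)$. It remains to treat $\ip{Rh}{LRv}$. The bound \eqref{eq:local} is not enough here, since $\eps\nabla^3v$ may be of order one.

Fix $k$ and let $\phi(y)=v(y)-v(x_k)-\nabla v(x_k)\cdot\exp_{x_k}^{-1}y$. This function and its gradient vanish at $x_k$. Hence $[\phi](x_k)\lesssim\eps^2\Gamma(x_k)$, where $\Gamma=[\nabla v]+[\nabla^2v]$. Also $\cA\phi(x_k)=(\cA v-v)(x_k)$. By \eqref{eq:W} and Lemma \ref{lem:quad}(b),
\[
\tau(LRv)_k=-\sum_jW_{kj}\phi(x_j)+O(\eps^2\delta\,\Gamma(x_k))=(v-\cA v)(x_k)+O(\eps^2\delta\,\Gamma(x_k)).
\]
Since $\|R\Gamma\|_1\lesssim1$ by \eqref{eq:sob}, we obtain
\begin{equation}\label{eq:nonlocal}
\ip{Rh}{LRv}=\int h\,\frac{v-\cA v}{\tau}\,d\mu_n+O(\delta).
\end{equation}

Let $\mathsf g_t$ be the geodesic flow on the unit tangent bundle $SM$, and let $\Psi(x,\xi)=\nabla^2v(x)(\xi,\xi)$. For $0\le t\le\Lambda$, let $F_t(x)$ be the average of $\Psi(\mathsf g_{\eps t}(x,\xi))$ over unit vectors $\xi\in T_xM$. Then $F_0=\Delta v/d$. Put
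\[
\mathsf k_t(x)=\frac{2d(d+2)}{b(x)^d}\int_0^{b(x)}(s-t)_+\,s^{d-1}ds,\qquad\text{so that}\quad\int_0^\Lambda\mathsf k_t\,dt=d\,b^2 .
\]
The functions $\mathsf k_t$ are Lipschitz uniformly in $t$. Taylor's formula with integral remainder along geodesics gives
\[
\frac{v-\cA v}{\tau}=-\int_0^\Lambda\mathsf k_tF_t\,dt,\qquad\text{while}\qquad \cL v=-\int_0^\Lambda\mathsf k_tF_0\,dt .
\]
The maps $\mathsf g_{\eps t}$ are diffeomorphisms of $SM$ with uniformly bounded derivatives, and they preserve the Liouville measure. Thus $\|F_t\|_{1,\eps}\lesssim\tn{v}_q\lesssim1$. Lemma \ref{lem:quad}(c) gives
\[
\int h\,\mathsf k_tF_t\,d\mu_n=\int\varphi F_t\,dV+O(\alpha),\qquad \varphi:=h\,\mathsf k_tP .
\]
Regard $\varphi$ as a function on $SM$, and normalize the Liouville measure so that the fibers have mass one. By its invariance,
\[
\int_M\varphi\,(F_t-F_0)\,dV=\int_{SM}(\varphi\circ\mathsf g_{-\eps t}-\varphi)\,\Psi=O\big(\eps\|\varphi\|_{\Lip}\|\nabla^2v\|_{L^1}\big)=O(\eps).
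\]
Integrating over $t$ shows that the right side of \eqref{eq:nonlocal} is $\int h\,\cL v\,d\mu+O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $h,h'$ be Lipschitz with $\cL^*h=h'$, that is, $\int h\,\cL\phi\,d\mu=\int h'\phi\,d\mu$ for all smooth $\phi$. Define the corrected vector $\hat h=T^\top R(b^2h+h')$. Then for $1<q<\infty$,
\[
\|\hat h-Rh\|_q+\|L^\top\hat h-Rh'\|_q\lesssim\delta\,(\|h\|_{\Lip}+\|h'\|_{\Lip}).
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{q'}=1$ and $u=Tg$. Then
\[
\ip{\hat h-Rh}{g}=\ip{R(b^2h+h')}{u}-\ip{Rh}{(D+L)u}=\ip{Rh'}{u}-\ip{Rh}{Lu}.
\]
Apply Lemma \ref{lem:weak} with exponent $q'$ to both terms. The two integrals cancel, which bounds $\|\hat h-Rh\|_q$ by duality. Finally, $L^\top\hat h-Rh'=D(Rh-\hat h)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:eig} and \ref{thm:main}}\label{app:spec}

We first check that the limiting eigenfunctions are $C^3$. If $\cL f=\lambda f$, then $-\Delta f=\lambda b^{-2}f$. If $\cL^*\cL f=s^2f$, then $\psi=Pb^4\Delta f$ lies in $L^2$ and solves $\Delta\psi=s^2Pf$. Since $P,b\in C^2$, in either case \eqref{eq:ell} shows that $f\in L^r$ implies $f\in W^{4,r}$, for $2\le r<\infty$. Iterating with the Sobolev embedding gives $f\in W^{4,r}$ for all $r<\infty$. So $f\in C^3$ and $\cL f$ is Lipschitz. The eigenspaces are finite dimensional, and $\|f\|$ denotes any norm on them.

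Apply Lemma \ref{lem:avg} and Hoeffding's inequality to finitely many pairs of basis functions, and use bilinearity and \eqref{eq:param}. We obtain an event $\Omega'\subset\Omega$ on which
\begin{equation}\label{eq:good}
|\ip{Rh}{e(f)}|\lesssim\kappa\|h\|\|f\|,\qquad \Big|\|Rh\|_2^2-\int|h|^2d\mu\Big|\lesssim\kappa\|h\|^2 .
\end{equation}
Here $f$ ranges over the sum $\mathcal V$ of the eigenspaces of $\cL$ and $\cL^*\cL$ for $\lambda_i$ and $s_i^2$ with $i\le\ell$, and $h$ ranges over $\mathcal V+\cL\mathcal V+(Pb^2)^{-1}\mathcal V$. Small $\delta$ forces $n$ to be large, so $\Pr(\Omega')\ge1-Cn^{-4}\ge1-n^{-2}$.

The remaining arguments are deterministic on $\Omega'$. A \emph{sequence} means a sequence of parameters $(n,\eps)$ with $\delta\to0$, together with samples in $\Omega'$. We pass to subsequences without comment.

\subsection{Proof of Theorem \ref{thm:eig}}

\emph{Step 1: compactness.} Suppose that $\|u\|_\infty=1$ and $\|Lu\|_\infty\lesssim1$ along a sequence. The smooth parts $v$ for $q=2d$ are bounded in $W^{2,2d}$. So they converge, weakly in $W^{2,2d}$ and uniformly, to some $v_\infty$. By Lemmas \ref{lem:smooth}(b) and \ref{lem:weak}, for all Lipschitz $h$,
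\begin{equation}\label{eq:limit}
\|u-Rv_\infty\|_\infty\to0,\qquad \ip{Rh}{u}\to\int hv_\infty\,d\mu,\qquad \ip{Rh}{Lu}\to\int h\,\cL v_\infty\,d\mu .
\end{equation}
In particular $v_\infty\ne0$.

\emph{Step 2: the resolvent.} Let $\mathcal Z\subset\mathbb C$ be compact and disjoint from the spectrum of $\cL$. We claim that for small $\delta$,
\begin{equation}\label{eq:res}
\sup_{z\in\mathcal Z}\|(z-L)^{-1}\|_{\infty\to\infty}\le C_{\mathcal Z} .
\end{equation}
Otherwise there is a sequence with $z\to z_\infty\in\mathcal Z$, $\|u\|_\infty=1$ and $\|(z-L)u\|_\infty\to0$. Then \eqref{eq:limit} gives $\cL v_\infty=z_\infty v_\infty$ with $v_\infty\ne0$, a contradiction.

Take a closed disc about $0$ whose radius lies strictly between $\lambda_\ell$ and the next larger eigenvalue of $\cL$. Let $\mathcal Z$ be this disc minus small open discs, with disjoint closures, about the eigenvalues that it contains. By \eqref{eq:res}, $L$ has no eigenvalue in $\mathcal Z$.

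\emph{Step 3: multiplicities.} Fix one small disc, with center $\lambda$. Let $f^1,\dots,f^{\mathsf m}$ be a real basis of the eigenspace $\mathcal V_\lambda$, orthonormal in $L^2(b^{-2}dV)$, and put $h^i=f^i/(Pb^2)$. Then $\cL^*h^i=\lambda h^i$. The spectral projections of $L$ and $\cL$ for this disc are
\[
Q=\frac1{2\pi i}\oint(z-L)^{-1}dz,\qquad Q_0\phi=\sum_if^i\int h^i\phi\,d\mu .
\]
By \eqref{eq:res}, $Q$ and $LQ=\frac1{2\pi i}\oint z(z-L)^{-1}dz$ are $O(1)$ in the $\infty\to\infty$ norm. For $\phi\in C^2(M)$, the functions $\phi_z=(z-\cL)^{-1}\phi$ are bounded in $C^3$ on the contour, by \eqref{eq:ell}. We have $(z-L)R\phi_z=R\phi-e(\phi_z)$. So \eqref{eq:local} and \eqref{eq:res} give
\begin{equation}\label{eq:Q}
\|QR\phi-RQ_0\phi\|_\infty\lesssim\delta\|\phi\|_{C^2} .
\end{equation}
In particular $\|QRf-Rf\|_\infty\lesssim\delta\|f\|$ on $\mathcal V_\lambda$. There $\|Rf\|_\infty\asymp\|f\|$, by Lemma \ref{lem:count}(a). Thus $QR$ is injective on $\mathcal V_\lambda$.

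Suppose that $\operatorname{rank}Q>\mathsf m$ along a sequence. Choose $u=Qu$ with $\|u\|_\infty=1$ and $\ip{Rh^i}{u}=0$ for all $i$. Step 1 applies and gives $Q_0v_\infty=0$. For smooth $\phi$, \eqref{eq:Q} then yields
\[
1=\|Qu\|_\infty\le C\|u-R\phi\|_\infty+\|Q_0\phi\|_{L^\infty}+o(1)\le C'\|v_\infty-\phi\|_{L^\infty}+o(1).
\]
This is false for $\phi$ close to $v_\infty$. Hence, for small $\delta$, the disc contains exactly $\mathsf m$ eigenvalues of $L$ counted with algebraic multiplicity, and the range of $Q$ is $QR\mathcal V_\lambda$. It follows that $\lambda_{n,i}$ lies in the disc about $\lambda_i$ for each $i\le\ell$.

\emph{Step 4: rates.} Let $Lu=\lambda'u$ with $\lambda'$ in this disc and $\|u\|_\infty=1$. By Step 3, $u=QRf$ for some $f\in\mathcal V_\lambda$ with $\|f\|\asymp1$, and $\|u-Rf\|_\infty\lesssim\delta$. This is the eigenvector bound.

Let $h=\bar f/(Pb^2)$, and let $\hat h$ be given by Lemma \ref{lem:corr} with $h'=\lambda h$. Then $\|(L^\top-\lambda)\hat h\|_2\lesssim\delta$. Since $(L-\lambda)Rf=e(f)$,
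\[
(\lambda'-\lambda)\ip{\hat h}{u}=\ip{\hat h}{e(f)}+\ip{(L^\top-\lambda)\hat h}{u-Rf}=\ip{Rh}{e(f)}+O(\delta^2).
\]
The right side is $O(\kappa)$ by \eqref{eq:good}. By Lemma \ref{lem:quad}(c), $\ip{\hat h}{u}=\int|f|^2b^{-2}dV+O(\delta)$, which is bounded away from zero. So $|\lambda'-\lambda|\lesssim\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

All vectors and functions here are real.

\emph{Step 1: $s_{n,i}\to s_i$ along every sequence, for each fixed $i$.} Let $f$ be a unit vector of $L^2(\mu)$ in the span of the first $i+1$ eigenfunctions of $\cL^*\cL$. By \eqref{eq:local} and Lemma \ref{lem:quad}(c), $\|Rf\|_2=1+o(1)$ and $\|LRf\|_2\le s_i+o(1)$, uniformly in $f$. The min--max principle gives $\limsup s_{n,i}\le s_i$.

For the lower bound, let $u_0,\dots,u_i$ be orthonormal eigenvectors of $L^\top L$ for its lowest eigenvalues, and assume that $s_{n,i}\to s_\infty$. Their smooth parts for $q=2$ are bounded in $W^{2,2}$. So they converge weakly in $W^{2,2}$ and strongly in $L^2$. By Lemma \ref{lem:weak}, the limits are orthonormal in $L^2(\mu)$. Let $v_\infty$ be a unit linear combination of the limits, and let $u$ be the same combination of the $u_j$. For Lipschitz $h$, Lemma \ref{lem:weak} gives
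\[
\Big|\int h\,\cL v_\infty\,d\mu\Big|=\lim|\ip{Rh}{Lu}|\le s_\infty\|h\|_{L^2(\mu)} .
\]
Hence $\|\cL v_\infty\|_{L^2(\mu)}\le s_\infty$, and the min--max principle gives $s_i\le s_\infty$.

In particular $s_{n,1}>0$ for small $\delta$. Since $L\mathbf 1=0$, the case $i=0$ of the theorem holds with no error.

\emph{Step 2: eigenvectors in the mean square.} Fix $s=s_i$ with $1\le i\le\ell$. Let $\mathcal V_s$ be the eigenspace of $\cL^*\cL$ for $s^2$, and let $\mathsf m$ be its dimension. The symmetric matrix
\[
H=\begin{bmatrix}0&L^\top\\ L&0\end{bmatrix}
\]
has eigenvalues $\pm s_{n,j}$. On pairs of vectors, we add the inner products, and the $q$-th powers of the norms, of the two components. By Step 1, for small $\delta$ exactly $\mathsf m$ eigenvalues of $H$ are close to $s$, and the others stay a fixed distance away. Let $Q$ be the orthogonal projection onto the span of the eigenvectors for these $\mathsf m$ eigenvalues.

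For $f\in\mathcal V_s$, put $h=\cL f/s$. Then $\cL^*h=sf$ and $\int h^2d\mu=\int f^2d\mu$. Let $\hat h$ be given by Lemma \ref{lem:corr}, and let $U_f=(Rf,\hat h)$, which is linear in $f$. Then
\[
(H-s)U_f=\big(L^\top\hat h-sRf,\ e(f)+s(Rh-\hat h)\big).
\]
By Lemma \ref{lem:corr} and \eqref{eq:local}, for each fixed $q\in(1,\infty)$,
\begin{equation}\label{eq:quasi}
\|(H-s)U_f\|_q\lesssim\delta\|f\|,\qquad \|U_f\|_q\lesssim\|f\| .
\end{equation}
The spectral theorem gives $\|QU_f-U_f\|_2\lesssim\delta\|f\|$. Since $\|U_f\|_2\asymp\|f\|$, the map $f\mapsto QU_f$ is a bijection from $\mathcal V_s$ onto the range of $Q$.

Let $u=u_i$, $s'=s_{n,i}$ and $\tilde u=Lu/s'$. Then $U=(u,\tilde u)$ satisfies $HU=s'U$ and $\|U\|_2^2=2$. So $U=QU_f$ for some $f\in\mathcal V_s$ with $\|f\|\asymp1$, and
\begin{equation}\label{eq:L2}
\|U-U_f\|_2\lesssim\delta .
\end{equation}

\emph{Step 3: eigenvalues.} Since $\ip{U}{U_f}=\ip{U}{QU_f}=2$, the symmetry of $H$, \eqref{eq:quasi} and \eqref{eq:L2} give
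\[
2(s'-s)=\ip{U}{(H-s)U_f}=\ip{U_f}{(H-s)U_f}+O(\delta^2).
\]
Using $LRf=sRh+e(f)$, we compute
\begin{align*}
\ip{U_f}{(H-s)U_f}&=2\ip{\hat h}{LRf}-s\|Rf\|_2^2-s\|\hat h\|_2^2\\
&=2\ip{\hat h}{e(f)}+s\big(\|Rh\|_2^2-\|Rf\|_2^2\big)-s\|\hat h-Rh\|_2^2 .
\end{align*}
Here $\ip{\hat h}{e(f)}=\ip{Rh}{e(f)}+O(\delta^2)$. By \eqref{eq:good} and Lemma \ref{lem:corr}, each of the three terms is $O(\kappa)$. Thus $|s'-s|\lesssim\kappa$, which proves the eigenvalue bound.

\emph{Step 4: eigenvectors in the supremum norm.} Let $U'=U-U_f=(u',\tilde u')$. By \eqref{eq:quasi} and Step 3, $(H-s')U'=-(H-s')U_f$ is $O(\delta)$ in $\|\cdot\|_r$ for each fixed $r\in(1,\infty)$. In components,
\[
u'=T(Du'+s'\tilde u'+g_1),\qquad \tilde u'=T^\top(D\tilde u'+s'u'+g_2),\qquad \|g_1\|_r+\|g_2\|_r\lesssim\delta .
\]
For $2\le q\le r<\infty$ with $\frac1q-\frac1r\le\frac1{2d}$, Lemma \ref{lem:smooth}(a) gives
\[
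\|U'\|_r\lesssim\tau\|U'\|_r+\|U'\|_q+\delta .
\]
The first term on the right can be absorbed. Start from \eqref{eq:L2} and pass through the exponents $2d/j$ for $j=d,d-1,\dots,1$. This gives $\|U'\|_{2d}\lesssim\delta$, and hence $\|\tilde u-Rh\|_{2d}\lesssim\delta$.

Now let
\[
g=(D+L)u'=Du'+s'\tilde u-sRh-e(f).
\]
Then $\|g\|_{2d}\lesssim\delta$. From $\tilde u=W^\top\tilde u+\tau s'u$ and \eqref{eq:Wnorm}, we get $\|\tilde u\|_\infty\lesssim\eps^{-1/2}+\|u'\|_\infty$. So $\|g\|_\infty\lesssim\eps^{-1/2}+\|u'\|_\infty$. Lemma \ref{lem:smooth}(a) with $q=2d$ and $r=\infty$ yields
\[
\|u'\|_\infty\lesssim\eps^{3/2}+\tau\|u'\|_\infty+\delta .
\]
Therefore $\|u_i-Rf\|_\infty\lesssim\delta$.

We have found, for each $i\le\ell$, an eigenfunction $f_i$ for $s_i^2$ with $\|f_i\|\asymp1$ and $\|u_i-Rf_i\|_\infty\lesssim\delta$. By Lemma \ref{lem:quad}(c), the Gram matrix of the $f_i$ in $L^2(\mu)$ is $I+O(\delta)$. Orthonormalizing within each eigenspace changes each $f_i$ by $O(\delta)$ in the supremum norm. This completes the proof. \qed

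\end{document}
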